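# Slow Dynamics in Finite Communities of Phase Oscillators

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $M\ge3$ groups of $n$ noiseless phase oscillators with random Lorentzian frequencies, coupled attractively within groups and repulsively between them. For infinite groups with asymmetries of size $\epsilon$, Anderson *et al.* formally derived slow equations on a set $\mathcal L$ of neutral equilibria. We prove a slow equation for the finite system itself. With probability $1-O(1/n)$, it describes the group order parameters up to times of order $(\epsilon+n^{-1/2})^{-1}$, with error $O(\epsilon+n^{-1/30})$ after an exponentially decaying transient. The result holds at every coupling above threshold, as long as the configuration stays away from collinear ones, which is automatic for odd $M$. Each group is detuned by an explicit bounded statistic of its sampled frequencies. For statistically identical groups these detunings are asymptotically Gaussian with an explicit variance, and the continuum description holds for times $o(\sqrt n)$ and fails at times of order $\sqrt n$.

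**Large oscillator networks are usually studied by letting the number of oscillators tend to infinity. If the limit has a continuous family of equilibria, small sampling errors can accumulate and carry the actual network far along that family. Controlling this motion is difficult without noise, because unlocked oscillators never settle down and retain their whole history. Here we determine the motion for a network of mutually repelling communities, by estimating the sampling errors for all possible histories of the mean field at once.**

## I. Introduction

Anderson, Tenzer, Barlev, Girvan, Antonsen and Ott [1] analyzed repelling communities of Kuramoto oscillators through the Ott–Antonsen reduction [2]. For identical infinite groups they found a neutral family $\mathcal L$ of equilibria, and a two-timescale expansion gave them the drift along $\mathcal L$ caused by weak asymmetry. Their simulations showed that finite groups drift even when they are statistically identical. They attributed this to differences among the average sampled frequencies. A quantitative theory needs a different statistic, because the mean of a Lorentzian sample does not concentrate as the sample grows.

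Standard mean-field estimates for noiseless oscillators grow exponentially in time [3]. Even combined with the stability theory of partially locked states [4], they reach only times of order $\log n$. Uniform-in-time estimates have been obtained for populations that approach complete synchrony [5]. The closest result to ours is that of Luçon and Poquet [6], who proved a disorder-induced rotation on the timescale $\sqrt n$. They treat one population with thermal noise and finitely many, sufficiently small frequencies. Without noise, the drift and fluctuations of finite partially locked populations have been studied numerically and by formal approximations [7–10]. We know of no earlier proof of their collective phase dynamics on the timescale $\sqrt n$.

We first write the finite system exactly as a forced low dimensional one (Sec. II). We then show that almost every solution of the unforced symmetric system converges to $\mathcal L$ (Sec. III). Section IV contains the main result, Eq. (11), with its proof and consequences. The sampling estimates on which it rests are proved in the Appendices. Section V concludes.

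## II. Low Dimensional Formulation

The $N=Mn$ oscillators obey

$$
\dot\theta_j^\sigma=\omega_j^\sigma+\operatorname{Im}\big(R_\sigma e^{-i\theta_j^\sigma}\big),\qquad
R_\sigma=\sum_{\sigma'}K_{\sigma\sigma'}\alpha_{\sigma'},\qquad
\alpha_\sigma=\frac1n\sum_{j=1}^ne^{i\theta_j^\sigma}. \tag{1}
$$

As in Ref. [1], we take

$$
K_{\sigma\sigma'}=\kappa\,\delta_{\sigma\sigma'}-Kb+\epsilon k_{\sigma\sigma'},\qquad \kappa=K(1+b),\qquad K,b>0,
$$

and assume that the coupling is above threshold, $\kappa>2$. The frequencies in group $\sigma$ are Lorentzian with center $\epsilon u_\sigma$ and width $\Delta_\sigma=1+\epsilon d_\sigma$. The initial phases have density $(1-|w_\sigma|^2)/(2\pi|e^{i\theta}-w_\sigma|^2)$, where $|w_\sigma|<1$. All these random variables are independent. We put

$$
r_0=\sqrt{1-2/\kappa},\qquad \rho=\kappa r_0,\qquad q=\frac{1+r_0^2}{2r_0^2}=\frac{\kappa-1}{\kappa-2}.
$$

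Consider one group and drop its index. Let $P$ denote averaging over the law of a frequency and initial phase $(\omega,x)$, and let $P_n$ denote averaging over the sample. A *field* is a piecewise continuous complex function $R(t)$ with $|R|\le A$, where $A$ bounds $\sum_{\sigma'}|K_{\sigma\sigma'}|$ for all $\sigma$ and $\epsilon\le1$. For a given field, let $\theta(t)\in\mathbb R$ solve $\dot\theta=\omega+\operatorname{Im}(Re^{-i\theta})$ with $\theta(0)=x$. Holding the field fixed, define

$$
a(t)=Pe^{i\theta(t)},\qquad \xi(t)=(P_n-P)e^{i\theta(t)}. \tag{2}
$$

For the actual field $R_\sigma$ this gives $\alpha_\sigma=a_\sigma+\xi_\sigma$. The same splitting underlies the shot-noise description of Ref. [10].

The variable $z=e^{i\theta}$ satisfies $\dot z=i\omega z+\frac12(R-R^*z^2)$. For $\operatorname{Im}\omega\ge0$ this flow preserves the closed unit disk, and it is holomorphic in $\omega$ and $z(0)$. Averaging with $P$ therefore evaluates it at $\omega=\epsilon u+i\Delta$ and $z(0)=w$. This is the mechanism of Refs. [2,11], and it gives the exact equation

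$$
\dot a_\sigma=(i\epsilon u_\sigma-\Delta_\sigma)a_\sigma+\tfrac12(R_\sigma-R_\sigma^*a_\sigma^2),\qquad a_\sigma(0)=w_\sigma .
$$

With $S=\sum_\sigma a_\sigma$ and $R^0_\sigma=\kappa a_\sigma-KbS$, we write this as

$$
\dot a=F(a)+p,\qquad F_\sigma(a)=-a_\sigma+\tfrac12\big(R^0_\sigma-R^{0*}_\sigma a_\sigma^2\big), \tag{3}
$$

where

$$
\begin{aligned}
p_\sigma&=\epsilon(iu_\sigma-d_\sigma)a_\sigma+\tfrac12(e_\sigma-e_\sigma^*a_\sigma^2),\\
e_\sigma&=\kappa\xi_\sigma-Kb\sum_{\sigma'}\xi_{\sigma'}+\epsilon\sum_{\sigma'}k_{\sigma\sigma'}\alpha_{\sigma'} .
\end{aligned}\tag{4}
$$

## III. Identical Infinite Groups

### A. Equilibria

The system $\dot a=F(a)$ is the symmetric system of Ref. [1]. On the domain $|a_\sigma|<1$ define

$$
V=\sum_\sigma\Big[-\log(1-|a_\sigma|^2)-\frac\kappa2|a_\sigma|^2\Big]+\frac{Kb}2|S|^2 .
$$

The Euclidean gradient of $V$ has complex components

$$
g_\sigma=\mu_\sigma a_\sigma+KbS,\qquad \mu_\sigma=\frac2{1-|a_\sigma|^2}-\kappa,
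$$

and substitution gives

$$
F_\sigma=-\tfrac12(g_\sigma-a_\sigma^2g_\sigma^*). \tag{5}
$$

The real-linear map $g\mapsto\frac12(g-a^2g^*)$ is symmetric and positive. Its eigenvalues are $(1-|a|^2)/2$ in the radial direction and $(1+|a|^2)/2$ in the angular direction. Thus (5) is an analytic gradient system with compact sublevel sets. By Łojasiewicz's theorem [12], each solution converges to an equilibrium.

The minimizers of $V$ form the set

$$
\mathcal L=\Big\{a_\sigma=r_0e^{i\psi_\sigma}:\ \sum_\sigma e^{i\psi_\sigma}=0\Big\}.
$$

### B. Stability of Equilibria

The second derivative of $V$ in a direction $z\in\mathbb C^M$ is

$$
\sum_\sigma\Big[\mu_\sigma|z_\sigma|^2+\frac{4(\operatorname{Re}a_\sigma^*z_\sigma)^2}{(1-|a_\sigma|^2)^2}\Big]+Kb\Big|\sum_\sigma z_\sigma\Big|^2. \tag{6}
$$

#### 1. Equilibria outside $\mathcal L$

If $S\ne0$, we argue as in Ref. [1]. Rotate so that $S>0$. Then all $a_\sigma$ are real and nonzero. The positive ones have $\mu_\sigma<0$ and modulus below $r_0$, and the negative ones have modulus above $r_0$. At least two must therefore be positive, say $a_1$ and $a_2$. The direction $z=(i,-i,0,\dots,0)$ makes (6) negative.

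If $S=0$, every modulus is $0$ or $r_0$, and outside $\mathcal L$ we may assume $a_1=0$. Take a unit vector $z_2$ perpendicular to $a_2$, let $z_1=-z_2$, and set the other components to zero. Then (6) equals $\mu_1+\mu_2<0$. This includes the case of exactly one incoherent group, proved in Ref. [1] only for evenly spaced configurations.

In both cases the linearization of (5) has a positive eigenvalue. By the center-stable manifold theorem and a countable covering, the initial points converging to such equilibria have measure zero (compare Ref. [13]). Hence almost every solution converges to a point of $\mathcal L$.

#### 2. Equilibria in $\mathcal L$

Let $\vec c=(\cos\psi_\sigma)$, $\vec s=(\sin\psi_\sigma)$ and

$$
\Gamma(\psi)=|\vec c\,|^2|\vec s\,|^2-(\vec c\cdot\vec s\,)^2 .
$$

We call a point of $\mathcal L$ *regular* if $\Gamma>0$, that is, if the order parameters are not collinear. For odd $M$ every point is regular. Where $\Gamma>0$, let $\Pi(\psi)$ be the orthogonal projection of $\mathbb R^M$ onto $\{\vec c,\vec s\,\}^\perp$.

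On $\mathcal L$ all $\mu_\sigma$ vanish. At a regular point, (6) is therefore nonnegative and its kernel is exactly the tangent space of $\mathcal L$. The regular points thus form a manifold of equilibria with negative transverse eigenvalues. For such a manifold the basin is open, and the limit map

$$
\Theta(a(0))=\lim_{t\to\infty}a(t)
$$

is smooth on the basin [14]. By definition, $D\Theta\,F=0$.

At a regular point, $D\Theta$ fixes the tangent space and annihilates the range of $DF$. By (5) and (6), this range consists of all radial directions together with the angular directions $\vec c$ and $\vec s$. Consequently

$$
(D\Theta\,p)_\sigma=ir_0e^{i\psi_\sigma}(\Pi f)_\sigma,\qquad f_\sigma=r_0^{-1}\operatorname{Im}(p_\sigma e^{-i\psi_\sigma}). \tag{7}
$$

## IV. Finite, Nonidentical Groups

### A. Formulation

In the constant field $\rho$, an oscillator has mean frequency $\nu(\omega)$, where

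$$
\nu(\omega)=\operatorname{sgn}(\omega)\sqrt{(\omega^2-\rho^2)_+}.
$$

Its frequency loss $\chi(\omega)=\omega-\nu(\omega)$ is bounded by $\rho$. We define the *detuning* of group $\sigma$ by

$$
\Omega_\sigma=\frac qn\sum_{j=1}^n\chi(\omega_j^\sigma). \tag{8}
$$

Assume that the solution of $\dot a=F(a)$ starting at $w$ converges to a regular point $r_0e^{i\psi^0}$. This holds on a nonempty open set of $w$, and for odd $M$ it holds for almost every $w$. The slow equation is

$$
\dot\psi=\Pi(\psi)\big[\Omega+\epsilon J(\psi)\big],\qquad \psi(0)=\psi^0, \tag{9}
$$

$$
J_\sigma(\psi)=\frac{1+r_0^2}2\sum_{\sigma'}k_{\sigma\sigma'}\sin(\psi_{\sigma'}-\psi_\sigma). \tag{10}
$$

Replacing $\Omega$ by $\epsilon u$ gives the formal equation of Ref. [1].

**Main result.** *Fix $\tau_*>0$ and $0<\lambda<\Gamma(\psi^0)$. Let $t_*$ be the smaller of $\tau_*/(\epsilon+n^{-1/2})$ and the first time at which $\Gamma(\psi(t))=\lambda$. There are positive constants $C,c,\epsilon_0,n_0$ such that, for $0\le\epsilon\le\epsilon_0$ and $n\ge n_0$, the solution of (1) satisfies*

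$$
\max_\sigma\big|\alpha_\sigma(t)-r_0e^{i\psi_\sigma(t)}\big|\le C\big(e^{-ct}+\epsilon+n^{-1/30}\big)\quad\text{for all }0\le t\le t_* \tag{11}
$$

*with probability at least $1-C/n$.*

No relation between $\epsilon$ and $n$ is required. For odd $M$ we can choose $\lambda<\min_{\mathcal L}\Gamma$, so that $t_*=\tau_*/(\epsilon+n^{-1/2})$.

In what follows, constants may depend on the fixed model parameters and on $w,\lambda,\tau_*$, but not on $n$, $\epsilon$ or the field. We write $X\prec Y$ for $|X|\le C(\log n)^CY$.

### B. Sampling Errors

The function

$$
\beta(\omega)=\sqrt{(1-\omega^2/\rho^2)_+}+i\chi(\omega)/\rho
$$

is the boundary value of $(i\omega+\sqrt{\rho^2-\omega^2})/\rho$, which is bounded and holomorphic in the upper half-plane. Hence $P\beta=\beta(\epsilon u+i\Delta)$. This function is real on the imaginary axis. Using $1+\rho^2=(\kappa-1)^2$, we find $\beta(i)=r_0$ and $\rho\beta'(i)=i/q$. It follows that

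$$
P\beta=r_0+O(\epsilon),\qquad qP\chi=\epsilon u+O(\epsilon^2). \tag{12}
$$

For any field, define

$$
B(t)=\int_0^t\operatorname{Im}(R\xi^*)\,ds+t\,(P_n-P)\chi . \tag{13}
$$

We call a field *nearly steady* on $[t_1,t_2]\subset[0,\tau_*\sqrt n]$ if some $C^1$ phase $\varphi$ satisfies there

$$
|\dot\varphi|+|Re^{-i\varphi}-\rho|+|ae^{-i\varphi}-r_0|\le\delta,\qquad \delta=n^{-1/5}. \tag{14}
$$

The Appendices prove the following estimates. They hold on a single event of probability at least $1-C/n$, *simultaneously for all fields*, so they apply to the sample-dependent fields $R_\sigma$. First,

$$
\xi(t)\prec\sqrt{(1+t)/n}\quad(0\le t\le n),\qquad |(P_n-P)\chi|\le C\sqrt{(\log n)/n}. \tag{15}
$$

Second, if $\epsilon\le n^{-1/4}$ and the field is nearly steady on $[t_1,t_2]$, then

$$
\int_{t_1}^{t_2}|\xi|\,dt\prec n^{21/100}, \tag{16}
$$

$$
B(t)-B(s)\prec n^{-1/4}+|t-s|\,n^{-11/20}\qquad(s,t\in[t_1,t_2]). \tag{17}
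$$

On the timescale $\sqrt n$, (15) alone gives only $\int|\xi|^2dt\prec1$, which would let quadratic errors compete with the drift. The gain in (16) rules this out, and (17) identifies the drift.

### C. Proof of Eq. (11)

We follow the projected point $\Theta(a(t))=r_0e^{i\varphi(t)}$, a device used by Katzenberger for stochastic equations [15]. Put

$$
m(t)=\epsilon+|\xi(t)|,\qquad y(t)=|a(t)-\Theta(a(t))| .
$$

Then $|p|\le Cm$, and (15) gives $\xi\prec n^{-1/4}$ on $[0,t_*]$.

Let $\mathcal C$ be the part of $\mathcal L$ where $\Gamma\ge\lambda/2$. By (6), it has a compact neighborhood $\mathcal U$ in the basin on which $y$, $|\nabla V|$ and $W=(V-\min V)^{1/2}$ are comparable. Choose a fixed time $t_0$ at which the unforced solution from $w$ is sufficiently close to its limit. Up to that time, Gronwall's inequality shows that the forcing changes the solution by $O(\sup m)$. In particular, $\varphi(t_0)=\psi^0+O(\sup m)$.

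Let $t_2\le t_*$ be maximal such that $a\in\mathcal U$ and $\Theta(a)\in\mathcal C$ on $[t_0,t_2]$. On this interval (3) and (5) give $\frac d{dt}W^2\le-cW^2+CWm$. Hence, with a new constant $c$,

$$
y(t)\le Cy(t_0)e^{-c(t-t_0)}+C\int_{t_0}^te^{-c(t-s)}m(s)\,ds. \tag{18}
$$

Since $\frac d{dt}\Theta(a)=D\Theta(a)p$, we have $|\dot\varphi|\le Cm$. Equations (4) and (7) also give

$$
\dot\varphi=\Pi(\varphi)f+O(my),\qquad f_\sigma=\epsilon u_\sigma+\frac{1+r_0^2}{2r_0}\operatorname{Im}(e_\sigma e^{-i\varphi_\sigma}).
$$

Consider the three terms of $e_\sigma$ in (4). The second contributes a combination of $\vec c$ and $\vec s$, which $\Pi$ annihilates. The third contributes $\epsilon J(\varphi)+O(m^2+my)$. For the first, we use $R_\sigma=\rho e^{i\varphi_\sigma}+O(m+y)$ to obtain

$$
\frac{\kappa(1+r_0^2)}{2r_0}\operatorname{Im}(\xi_\sigma e^{-i\varphi_\sigma})=-q\operatorname{Im}(R_\sigma\xi_\sigma^*)+O(m^2+my).
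$$

Together with (12) and (13), these yield

$$
\dot\varphi=\Pi(\varphi)\big[\Omega+\epsilon J(\varphi)\big]-q\,\Pi(\varphi)\dot B+O(m^2+my). \tag{19}
$$

By (18), Young's convolution inequality and $\epsilon t_*\le\tau_*$,

$$
\int_{t_0}^{t_2}(m^2+my)\,dt\le C\Big(\epsilon+\sup|\xi|+\int_{t_0}^{t_2}|\xi|^2dt\Big).
$$

We next show that

$$
\int_{t_0}^{t_2}|\xi|^2dt+\sup_{t\le t_2}\Big|\int_{t_0}^t\Pi(\varphi)\dot B\,ds\Big|\prec n^{-1/25}. \tag{20}
$$

If $\epsilon>n^{-1/4}$, then $t_*\le\tau_*n^{1/4}$. In that case (15) gives $|\xi|+|\dot B|\prec n^{-3/8}$, and (20) follows.

Suppose instead that $\epsilon\le n^{-1/4}$, and let $t_1$ be a sufficiently large multiple of $\log n$. Times before $t_1$ contribute $\prec n^{-1/4}$ to (20). By (18), every $R_\sigma$ is nearly steady on $[t_1,t_2]$, with phase $\varphi_\sigma$. Therefore (15) and (16) give

$$
\int_{t_1}^{t_2}|\xi|^2dt\prec n^{-1/4+21/100}=n^{-1/25},\qquad \int_{t_1}^{t_2}|\dot\varphi|\,dt\prec n^{21/100}.
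$$

Let $\tilde B$ interpolate $B$ linearly at spacing $n^{3/10}$, starting at $t_1$ and remaining constant on the last incomplete piece. By (17), $B-\tilde B\prec n^{-1/4}$ and $d\tilde B/dt\prec n^{-11/20}$. Integrating the term containing $B-\tilde B$ by parts, we find

$$
\int_{t_1}^t\Pi(\varphi)\dot B\,ds\prec n^{1/2-11/20}+n^{-1/4}\Big(1+\int_{t_1}^{t_2}|\dot\varphi|\,ds\Big)\prec n^{-1/25}.
$$

This proves (20).

On $\{\Gamma\ge\lambda/2\}$, the vector field in (9) has Lipschitz constant at most $C(\epsilon+|\Omega|)$. By (12) and (15), the resulting Gronwall factor up to time $t_*$ is $O(1)$ if $\epsilon>n^{-1/4}$. Otherwise it is at most $e^{C\sqrt{\log n}}=n^{o(1)}$. Comparing (9) with (19), we obtain in both cases

$$
|\varphi(t)-\psi(t)|\le C(\epsilon+n^{-1/30}),\qquad t_0\le t\le t_2 .
$$

For small $\epsilon$ and large $n$, this keeps $\Gamma(\varphi)$ strictly above $\lambda/2$, while (18) keeps $a$ in the interior of $\mathcal U$. Thus $t_2=t_*$. Finally,

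$$
|\alpha-r_0e^{i\psi}|\le|\xi|+y+|\varphi-\psi|,
$$

which proves (11) for $t\ge t_0$. Increasing $C$ covers $t\le t_0$. ∎

### D. Statistics of the Detunings

Let $n\to\infty$ with $\epsilon\sqrt n\to\eta\in[0,\infty)$. By (12) and the central limit theorem, $\sqrt n\,\Omega$ converges in law to $\eta u+\sqrt v\,\mathcal Z$. Here $\mathcal Z$ is a standard Gaussian vector and $v=q^2P\chi^2$, evaluated at $\epsilon=0$.

At $\epsilon=0$, holomorphy gives $P\beta^2=r_0^2$. Hence $P\chi^2=\rho^2[P(\operatorname{Re}\beta)^2-r_0^2]$. The remaining integral is elementary, and

$$
v=\Big(\frac{\kappa-1}{\kappa-2}\Big)^2\Big\{\frac2\pi\big[(\kappa-1)^2\arctan\rho-\rho\big]-(\kappa-2)^2\Big\}>0. \tag{21}
$$

For odd $M$, (11) now shows that $\alpha(\tau\sqrt n)$ converges in law to $r_0e^{i\psi(\tau)}$, uniformly on compact subsets of $\tau>0$, where

$$
\frac{d\psi}{d\tau}=\Pi(\psi)\big[\sqrt v\,\mathcal Z+\eta u+\eta J(\psi)\big],\qquad\psi(0)=\psi^0 .
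$$

Sampling and imposed asymmetry thus have comparable effects when $\epsilon$ is of order $n^{-1/2}$.

For $\epsilon=0$ and any $M\ge3$, the continuum solution comes to rest at $r_0e^{i\psi^0}$. By (11), the finite system stays near this point, in probability, for $1\ll t\ll\sqrt n$. However, $\Pi$ fixes $(1,\dots,1)$, so $\sum\dot\psi_\sigma=\sum\Omega_\sigma$. At $t=\tau\sqrt n$, with $\tau>0$ small and fixed, the displacement therefore does not tend to zero in probability. The timescale $\sqrt n$ is exactly where the continuum description fails.

### E. The Examples of $M=3$ and $M=4$

Take $\epsilon=0$. For $M=3$, $\Pi$ replaces each component by the average of all three. The triangle of order parameters rotates rigidly at rate $(\Omega_1+\Omega_2+\Omega_3)/3$, which is asymptotically Gaussian with variance $v/N$.

For $M=4$, label the groups so that $\psi_3=\psi_1+\pi$ and $\psi_4=\psi_2+\pi$. Equation (9) becomes

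$$
\dot\psi_1=\tfrac12(\Omega_1+\Omega_3),\qquad\dot\psi_2=\tfrac12(\Omega_2+\Omega_4).
$$

The two pairs rotate at different speeds, as observed in Ref. [1], and their relative speed has asymptotic variance $4v/N$. Since $\Gamma=4\sin^2(\psi_1-\psi_2)$, our result follows them until they come within any prescribed angle of being collinear.

## V. Conclusion

We have derived the slow motion of repelling communities from the finite deterministic oscillator equations, with an error bound. The derivation justifies the formal equation of Ref. [1] for $n^{-1/2}\ll\epsilon\ll1$. For smaller asymmetries, including none, it shows that the distribution centers must be replaced by the sample statistics (8).

The exponent $1/30$ has not been optimized. We have used Lorentzian frequencies and Poisson-kernel initial phases to close Eq. (3). For even $M$, we have not treated passage through collinear configurations, where the slow equation itself is singular.

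## Appendix A: Demonstration of Eq. (15)

We use Bernstein's inequality together with a bracketing argument; see Ref. [16] for both tools. For a fixed function $f$ bounded by a constant, the inequality states that

$$
|(P_n-P)f|\le C\Big(\sqrt{HP|f|^2/n}+H/n\Big)
$$

with probability at least $1-4e^{-H}$. Taking $f=\chi$ gives the second part of (15). Applying it to all intervals between the $j/n$ quantiles of the frequency law gives, simultaneously for all frequency intervals $I$,

$$
(P_n-P)(I)\prec\sqrt{P(I)/n}+1/n. \tag{A1}
$$

Let $1_k$ be the indicator of $\omega\in I_k=[k,k+1)$. The frequency density on $I_k$ is at most $C/(1+k^2)$. Write $\theta^{[t']}$ for the solution with frequency $\omega$ that equals zero at time $t'$.

For $s\in[0,1)$ and an integer $0\le h\le n$, consider the following functions of $(\omega,x)$:

$$
f=\sum_{l=0}^hc_le^{i\theta(s+l)}-c_*\beta(\omega),\qquad\sum_l|c_l|\le1,\quad|c_*|\le1, \tag{A2}
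$$

$$
f=\theta(s+h)-\theta(s+l)-\theta^{[s+l]}(s+h),\qquad0\le l\le h. \tag{A3}
$$

The second is bounded by $2\pi$, because the flow preserves order and commutes with translation by $2\pi$. We show that, with probability at least $1-C/n$,

$$
(P_n-P)(f1_k)\prec\sqrt{\frac{(h+1)P(|f|^21_k)}n}+\frac{h+1}n \tag{A4}
$$

for all fields, all these functions, and all $|k|\le n$.

**Approximating one time step.** Fix $k$ and put $\gamma=n^{-10}$. A *block* is a field on a time interval of length at most one. Let $U(x;\omega)\in\mathbb R$ be its phase map. On the circle, this map is the Möbius action of the fundamental matrix $X(\omega)$ of

$$
\dot X=\frac12\begin{pmatrix}i\omega&R\\R^*&-i\omega\end{pmatrix}X .
$$

The matrix $X$ is entire in $\omega$, with norm at most $e^{(A+|\operatorname{Im}\omega|)/2}$. Its $j$th Taylor coefficient at $k$ is therefore $O(2^{-j})$.

Classify blocks by their first $C\log n$ coefficients, to accuracy $n^{-12}$, and by the integer part of $U(0;k)$. Keep blocks of unit length separate from shorter ones. There are at most $\exp(C\log^2n)$ classes.

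Within a class, the matrices differ by $O(n^{-11})$ on $I_k$. For real $\omega$ they lie in a bounded subset of $SU(1,1)$, so the circle maps also differ by $O(n^{-11})$. The recorded integer part excludes a difference of $2\pi$ between their lifts. Thus two maps $U$ in one class differ by at most $\gamma$ on $\mathbb R\times I_k$. Choose a deterministic representative block from each class.

**Approximating a history.** Divide $[0,s+h]$ into a first block of length $s$ and $h$ unit blocks. Replace each by its representative, and let $\tilde\theta_l(\omega)$ be the resulting phase at the end of block $l$.

For every unit block, the variational equation gives $0<\partial_xU\le e^A$ and $\partial_\omega U\ge e^{-A}$. With $\gamma'=e^{2A}\gamma$, induction yields

$$
\tilde\theta_l(\omega-\gamma')-\gamma\le\theta(s+l)\le\tilde\theta_l(\omega+\gamma')+\gamma,\qquad\omega\in I_k. \tag{A5}
$$

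Indeed, an incoming error $\gamma$ grows to at most $e^A\gamma$ during one block, and the frequency shift $\gamma'$ compensates for it. Only the new approximation error $\gamma$ remains. The same bounds hold for solutions started from zero at a block end.

Sum the nonnegative differences $\tilde\theta_l(\omega+\gamma')-\tilde\theta_l(\omega-\gamma')$ over all block ends and all these solutions. Let $Z$ be the smaller of this sum and $1$. For fixed $x$, monotonicity in $\omega$ gives

$$
\begin{aligned}
\int_{I_k}\big[\tilde\theta_l(\omega+\gamma')-\tilde\theta_l(\omega-\gamma')\big]d\omega
&\le2\gamma'\big[\tilde\theta_l(k+1+\gamma')-\tilde\theta_l(k-\gamma')\big]\\
&\le C\gamma(h+1).
\end{aligned}
$$

There are $O(n^2)$ terms, and $x$ is independent of $\omega$. Hence $P(Z1_k)\le Cn^{-7}$.

**Counting.** Form $\tilde f$ from the representative solutions, rounding the coefficients in (A2) to a grid of mesh $\gamma$. By (A5), $|f-\tilde f|\le C(Z+n\gamma)$ for $\omega\in I_k$. For each $k$ and $h$, there are at most $\exp[C(h+1)\log^2n]$ pairs $(\tilde f,Z)$.

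Apply Bernstein's inequality to all the functions $\tilde f1_k$ and $Z1_k$, with $H$ a large multiple of $(h+1)\log^2n$. Sum the failure probabilities over the pairs and over $k$ and $h$. On the remaining event,

$$
P_n(Z1_k)\prec(h+1)/n,\qquad P(|\tilde f|^21_k)\le2P(|f|^21_k)+Cn^{-7},
$$

and (A4) follows.

Finally, sum (A4) over $|k|\le\lceil\sqrt{n/(h+1)}\,\rceil$, using $P(|f|^21_k)\le C/(1+k^2)$. Bound the mass of the remaining frequencies by (A1). For both types of function we obtain

$$
(P_n-P)f\prec\sqrt{(h+1)/n}. \tag{A6}
$$

Taking $f=e^{i\theta(t)}$ completes the proof of (15).

## Appendix B: Demonstration of Eq. (16)

Put $\Lambda=\lceil n^{1/5}\rceil$ and $L=\lceil n^{2/25}\rceil$. Split $\xi=\xi^{\rm in}+\xi^{\rm out}$ according to whether $\omega\in[-\Lambda,\Lambda)$.

**Outer frequencies.** For solutions $\theta,\theta'$ with frequencies $\omega,\omega'$, the derivative of $\theta-\theta'$ differs from $\omega-\omega'$ by at most $2A$. Integration by parts gives

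$$
\Big|\int_s^{s+1}e^{i(\theta-\theta')}dt\Big|\le\frac C{1+|\omega-\omega'|}.
$$

By (A1), both $P$ and $P_n$ assign mass $\prec k^{-2}$ to $I_k$ for $\Lambda\le|k|\le\sqrt n$, and mass $\prec n^{-1/2}$ to the frequencies beyond these intervals. Expanding the squares of the two averages therefore gives

$$
\int_s^{s+1}|\xi^{\rm out}|^2dt\prec\frac1n+\sum_{\Lambda\le|k|,|k'|\le\sqrt n}\frac{k^{-2}k'^{-2}}{1+|k-k'|}\prec n^{-3/5}.
$$

Thus $\int_{t_1}^{t_2}|\xi^{\rm out}|\,dt\prec n^{1/5}$.

**Inner frequencies.** By (14), the relative phase $\vartheta=\theta-\varphi$ satisfies

$$
|\dot\vartheta-(\omega-\rho\sin\vartheta)|\le\delta. \tag{B1}
$$

Fix a window $[s,s+L]\subset[t_1,t_2]$, and let $\langle\cdot\rangle$ denote the time average over it. For arbitrary numbers $z_l$ of modulus one, set

$$
f=\frac1L\sum_{l=0}^{L-1}z_l\big(e^{i\vartheta(s+l)}-\beta(\omega)\big).
$$

This function has the form (A2). We claim that

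$$
P(|f|^21_k)\prec\frac1{L(1+k^2)}. \tag{B2}
$$

The edge frequencies, $\big||\omega|-\rho\big|<1/L$, have mass $O(1/L)$ and lie in a bounded range, so their contribution satisfies (B2). We treat the drifting and locked frequencies in turn.

*Drifting frequencies, $|\omega|\ge\rho+1/L$.* Here $|\beta|=\rho/(|\omega|+|\nu|)\le1-cL^{-1/2}$. Introduce an angle $\zeta$ by

$$
e^{i\vartheta}=\frac{e^{i\zeta}+\beta}{1+\beta^*e^{i\zeta}}
=\beta+(1-|\beta|^2)\sum_{j\ge1}(-\beta^*)^{j-1}e^{ij\zeta}.
$$

Then $d\zeta/d\vartheta=\nu/(\omega-\rho\sin\vartheta)$. Both this derivative and its reciprocal are $O(L^{1/2})$, so $\dot\zeta=\nu+O(\delta L^{1/2})$. Replacing $\zeta(s+l)$ by $\zeta(s)+l\nu$ therefore changes $f$ by $O(\delta L^2)=O(L^{-1/2})$.

With $\Phi(y)=L^{-1}\sum_lz_le^{ily}$, we obtain, uniformly in the initial phase,

$$
|f|\le\sum_{j\ge1}\min\Big\{\frac2j,\,(1-cL^{-1/2})^{j-1}\Big\}|\Phi(j\nu)|+CL^{-1/2}.
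$$

The mean of $|\Phi|^2$ over a period is $1/L$. On the drifting part of $I_k$, we have $\nu'\ge1$, and $\nu$ ranges over an interval of bounded length. Thus $\int|\Phi(j\nu(\omega))|^2d\omega\le C/L$ there, uniformly in $j$ and $k$. The coefficients in the sum total $O(\log n)$. Minkowski's inequality and the bound on the frequency density now give the drifting contribution to (B2).

We also record that, for these frequencies,

$$
\frac d{dt}\log|\omega-\rho\sin\vartheta|=-\rho\cos\vartheta+O(\delta L).
$$

The logarithm varies by $O(\log L)$, and $\delta L\le1/L$. Hence

$$
\langle\cos\vartheta\rangle\prec1/L. \tag{B3}
$$

*Locked frequencies, $|\omega|\le\rho-1/L$.* By (B1), $\vartheta$ cannot cross $\pi/2$ upward or $-\pi/2$ downward, modulo $2\pi$. Its displacement is therefore bounded, and $\langle\omega-\rho\sin\vartheta\rangle=O(1/L)$. Writing $\beta_1=\operatorname{Re}\beta\in(0,1]$, we have the identity

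$$
\tfrac12|e^{i\vartheta}-\beta|^2=\beta_1(\beta_1-\cos\vartheta)+\frac\omega{\rho^2}(\omega-\rho\sin\vartheta).
$$

Averaging in time and dividing by $\beta_1$ gives

$$
\tfrac12\big\langle|e^{i\vartheta}-\beta|^2\big\rangle\le\langle\beta_1-\cos\vartheta\rangle+\frac C{L\beta_1}. \tag{B4}
$$

By (12) and (14), the $P$-average of $\langle\operatorname{Re}\beta-\cos\vartheta\rangle$ over *all* frequencies is $O(\delta)$. The edge contributes $O(1/L)$. The drifting frequencies, on which $\operatorname{Re}\beta=0$, contribute $\prec1/L$ by (B3). The locked contribution is therefore also $\prec1/L$. Since $1/\beta_1$ is integrable on $(-\rho,\rho)$, (B4) yields

$$
P\big(1_{\rm locked}\langle|e^{i\vartheta}-\beta|^2\rangle\big)\prec1/L .
$$

To pass to sampled times, note that $|\dot\vartheta|\le\rho|e^{i\vartheta}-\beta|+\delta$. Gronwall's inequality on each unit interval gives $|f|^2\le C\langle|e^{i\vartheta}-\beta|^2\rangle+C\delta^2$. This completes the proof of (B2).

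Now choose $z_l$ so that $z_le^{-i\varphi(s+l)}\xi^{\rm in}(s+l)=|\xi^{\rm in}(s+l)|$. This sample-dependent choice is allowed because (A4) is uniform in the coefficients. Apply (A4) to $f$, with $h\le C\sqrt n$, and to $\beta$, with $h=0$. Summing over the inner intervals gives

$$
\frac1L\sum_{l=0}^{L-1}|\xi^{\rm in}(s+l)|\prec n^{-1/4}L^{-1/2}+\Lambda n^{-1/2}\prec n^{-29/100}.
$$

Integrate over a unit range of $s$ and sum over consecutive windows. The uncovered end has length at most $L+1$ and contributes $\prec Ln^{-1/4}$ by (15). Since $t_2\le\tau_*\sqrt n$, this proves (16).

## Appendix C: Demonstration of Eq. (17)

Since $\dot B\prec n^{-1/4}$, it suffices to consider integers $s<t$ in $[t_1,t_2]$. The phase equation gives $\operatorname{Im}(R\xi^*)=(P_n-P)(\dot\theta-\omega)$. Hence

$$
B(t)-B(s)=(P_n-P)\big[\theta(t)-\theta(s)-\theta^{[s]}(t)\big]+(P_n-P)G,
$$

where

$$
G(\omega)=\theta^{[s]}(t)-(t-s)\nu(\omega).
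$$

The first term is $\prec n^{-1/4}$ by (A3) and (A6).

Put $T=t-s+n^{1/10}$. A solution of $\dot\vartheta=\omega-\rho\sin\vartheta$ advances by $(t-s)\nu(\omega)$, up to an error of $2\pi$. By (B1), the actual relative phase lies between two such solutions with frequencies $\omega\pm\delta$. Moreover, $|\nu(\omega\pm\delta)-\nu(\omega)|\le C\sqrt\delta$ and $|\dot\varphi|\le\delta$. It follows that

$$
\sup_\omega|G|\le CTn^{-1/10}. \tag{C1}
$$

Divide each $I_k$ into $\lceil n^{1/10}\rceil$ equal cells. On a cell $I$, integration by parts gives

$$
|(P_n-P)(G1_I)|\le\big(\sup|G|+\operatorname{Var}_IG\big)\sup_{I'\subset I}|(P_n-P)(I')|,
$$

where $I'$ ranges over intervals and $\operatorname{Var}$ denotes total variation. Both $\theta^{[s]}(t)$ and $\nu$ are nondecreasing in $\omega$, so

$$
\operatorname{Var}_IG\le2(t-s)\operatorname{Var}_I\nu+2\sup|G| .
$$

By (C1), the factors $\sup|G|+\operatorname{Var}_IG$ sum to $O(T)$ over the cells of $I_k$. By (A1), each discrepancy is $\prec n^{-11/20}/(1+|k|)+1/n$.

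The intervals with $|k|\le n^{9/20}$ thus contribute $\prec Tn^{-11/20}$. The remaining frequencies have mass $\prec n^{-9/20}$ under both $P$ and $P_n$, so (C1) gives the same bound for them. Therefore $(P_n-P)G\prec Tn^{-11/20}$, which proves (17).
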